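\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{thmgl}{Theorem}
\newtheorem{propgl}{Proposition}
\newtheorem{lemgl}{Lemma}
\newtheorem*{cornn}{Corollary}
\theoremstyle{definition}
\newtheorem*{rems}{Remarks}

\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\ot}{\otimes}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\g}{\mf g}
\newcommand{\p}{\mf p}
\newcommand{\fu}{\mf u}
\newcommand{\fc}{\mf c}
\newcommand{\fv}{\mf v}
\newcommand{\gl}{\mf{gl}}
\newcommand{\X}{\mc X}
\newcommand{\Y}{\mc Y}
\newcommand{\Gm}{\mathbb G_{\rm m}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\Ad}{{\rm Ad}}
\newcommand{\diag}{{\rm diag}}

\begin{document}

\title[Akizuki-Nakano vanishing for $T^\vee(G/P)$]{Akizuki-Nakano vanishing and Thomsen's conjecture for the cotangent bundles of flag varieties}
\author{Claude}
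\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a reductive group over an algebraically closed field of good characteristic $p>0$, let $P$ be a parabolic subgroup, and let $\X$ be the cotangent bundle of $G/P$. We prove that $H^i(\X,\Omega^j_\X\ot\mc L(\lambda))=0$ for every dominant character $\lambda$ of $P$ and all $i>\min(j,\dim\X-j)$. For $\lambda=0$ this bound is optimal for every $j$. The result extends Tange's vanishing theorem from functions to differential forms of all degrees, and from type $A$ to all types. For $G=\GL_n$ we also prove Thomsen's conjecture that the top degree component of the Kumar-Lauritzen-Thomsen splitting of $\X$ is obtained from the Mehta-Van der Kallen splitting by restriction and pushforward.
\end{abstract}

\maketitle

\section*{Introduction}
Let $k$ be an algebraically closed field of characteristic $p>0$ and let $G$ be a connected reductive group over $k$ for which $p$ is good. For a parabolic subgroup $P$ we put $\X=T^\vee(G/P)$ and $d=\dim\X$. A dominant character $\lambda$ of $P$ gives a line bundle $\mc L(\lambda)$ on $\X$. This paper is about the statement
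$$H^i(\X,\Omega_\X^j\ot\mc L(\lambda))=0\text{\quad for all\ }i>\min(j,d-j)\,.\eqno{(*)}$$
For $j=0$ this is the vanishing problem for $H^i(G/P,S(\g/\p)\ot k_{-\lambda})$ from \cite[Introduction to Ch~5]{BriKu}. Kumar, Lauritzen and Thomsen \cite{KLT} solved it when $P=B$ and when $\mc L(\lambda)$ is ample, and Thomsen \cite{Th} treated some further parabolics. Tange \cite[Thm~2]{Ta} proved it for all $P$ and $\lambda$ in type $A$, and in the cases which reduce to Levi factors of type $A$.

Since $\X$ is symplectic we have $\Omega^j_\X\simeq\Omega^{d-j}_\X$. So (*) for all $j$ amounts to Akizuki-Nakano vanishing, i.e.\ vanishing for $i+j>d$, for a line bundle that need not be ample. In characteristic $0$ this comes from the semismallness of the moment map and the vanishing theorems of Esnault and Viehweg \cite{EV}, see Kaledin \cite[Lem~2.10]{Ka1}, \cite{Ka2}. In characteristic $p$, Petrov \cite{Pe} has shown that the de Rham complex of a smooth Frobenius split variety decomposes. Together with the splitting of $\X$ from \cite{KLT} and the argument of \cite[Lem~2.9]{DI}, this gives (*) for ample $\mc L(\lambda)$. That argument starts from Serre vanishing, so it says nothing for $\lambda=0$. The Grauert-Riemenschneider theorem of \cite{MVdK0}, which is used in \cite{Ta}, does apply to $\lambda=0$, but only to forms of top degree.

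Our main result, Theorem~\ref{thm.cohomology} in Section~\ref{s.main}, is that (*) holds for all $G$, $P$, $\lambda$ and $j$ in every good characteristic, so for $\GL_n$ in every characteristic. For $\lambda=0$ the group with $i=\min(j,d-j)$ is nonzero for all $0\le j\le d$. Our method does not cover bad primes.

We also strengthen the other main result of \cite{Ta}. There it is shown for $G=\GL_n$ that the splitting from \cite{KLT}, the ``KLT-splitting'', has top degree $(p-1)\dim(G/P)$. Thomsen conjectured that its top degree component is the pushforward of the splitting of $G\times^B\fu_P$ which is induced by the ``MVdK-splitting'' of $G\times^B\fu$ from \cite{MVdK}, see \cite[Conj~1]{Ta}. We prove this in Theorem~\ref{thm.splitting}, by computing the pushforward one diagonal block at a time. The proofs of the two theorems are independent.

The idea behind Theorem~\ref{thm.cohomology} is the following. Suppose (*) fails for $\lambda=0$. We pass to a transverse slice to a largest nilpotent orbit over which it fails. There the offending cohomology groups are finite dimensional, and they are graded by the contracting action on the slice. By Petrov's theorem, the set of weights occurring in a given total degree $i+j$ is stable under multiplication by $p$. So the offending groups can only have weight $0$. On the other hand, the symplectic form forces their weights to be strictly positive.

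\section{Preliminaries}\label{s.prelim}
\subsection{Notation}\label{s.notation}
Varieties are not assumed to be irreducible. We fix a maximal torus $T$ and a Borel subgroup $B\supseteq T$ of $G$, and the roots of $B$ are the positive ones. Parabolic subgroups $P$ contain $B$. We write $\g$ and $\p$ for the Lie algebras of $G$ and $P$, $\fu_P$ for the Lie algebra of the unipotent radical of $P$, and $U_P^-$ for the unipotent radical of the opposite parabolic. We put $\fu=\fu_B$. For a character $\lambda$ of $P$, $\mc L(\lambda)$ is the sheaf of sections of $G\times^Pk_{-\lambda}$, or its pullback to $\X$. The canonical symplectic form of $\X$ is denoted by $\omega$.

Throughout, $p$ is good for $G$. The varieties $G/P$ and $\X$ only depend on the root system. So we may, and will, assume that $G$ is a product of general linear groups and of simply connected simple groups not of type $A$. No line bundles on $G/P$ are lost in this way. Now $\g$ has a nondegenerate $G$-invariant symmetric bilinear form $\la\,,\ra$. It identifies $\X$ with $G\times^P\fu_P$, and the moment map with the projective morphism
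$$\varphi:\X\to\g\,,\qquad[g,X]\mapsto\Ad(g)X\,.$$
We need the following facts about a nilpotent $e\in\g$ with centraliser $\g_e$.
\begin{enumerate}[(N1)]
\item There are finitely many nilpotent orbits, and $T_e(G\cdot e)=[\g,e]$. See \cite[2.8, 2.9]{Jan}.
\item There is a cocharacter $\tau$ of $G$ whose grading $\g=\bigoplus_i\g(i)$ satisfies $e\in\g(2)$ and $\g_e\subseteq\bigoplus_{i\ge0}\g(i)$. See \cite[Thm~A]{Pr}.
\item The variety $\{gB\,|\,e\in\Ad(g)\fu\}$ has dimension $\dim(G/B)-\frac12\dim(G\cdot e)$. See \cite[10.11]{Jan}.
\end{enumerate}
The inverse image in $G/B$ of $\varphi^{-1}(e)\subseteq G/P$ is contained in the variety from (N3). Therefore
\begin{equation}\label{eq.semismall}
2\dim\varphi^{-1}(e)\le d-\dim(G\cdot e)\,.
\end{equation}

\subsection{Frobenius splittings}\label{s.splitting}
An additive endomorphism $\sigma$ of the structure sheaf of a variety is \emph{$p^{-1}$-linear} if $\sigma(f^ph)=f\sigma(h)$, and it is a \emph{splitting} if also $\sigma(1)=1$. If $\Y\to\mc Z$ is \'etale, then $F_*\mc O_\Y$ is the pullback of $F_*\mc O_{\mc Z}$, so $\Y$ is split whenever $\mc Z$ is.

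On a smooth variety with a volume form the $p^{-1}$-linear maps correspond to the regular functions, compatibly with the automorphisms that fix the form, see \cite[Sect~1.3]{BriKu}. Suppose $z=(z_1,\ldots,z_l)$ are coordinates on an open subset isomorphic to affine space. Then, up to a nonzero scalar independent of $f$, the function $f$ corresponds to $h\mapsto\Tr_z(fh)$. Here $\Tr_z$ is the additive map which sends $a\prod z_i^{e_i}$, $a\in k$, to $a^{1/p}\prod z_i^{(e_i+1)/p-1}$ if all these exponents are integers, and to $0$ otherwise. For two sets of variables $z,z'$ we get
\begin{equation}\label{eq.trace}
\Tr_{z,z'}(fh)|_{z'=0}=\Tr_z(\bar fh)\qquad(f\in k[z,z'],\ h\in k[z])\,,
\end{equation}
where $\bar f\in k[z]$ is the coefficient of $\prod_i(z_i')^{p-1}$ in $f$.

We will use the following two theorems. In the second one no properness and no bound on the dimension is required.
\begin{enumerate}[(S1)]
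\item $\X$ is Frobenius split. See \cite{KLT} or \cite[Thm~5.1.3]{BriKu}.
\item If $\Y$ is smooth and Frobenius split, with relative Frobenius morphism $F:\Y\to\Y'$, then $F_*\Omega^\bullet_\Y\simeq\bigoplus_j\Omega^j_{\Y'}[-j]$ in the derived category of $\mc O_{\Y'}$-modules. See \cite[Thm~1.1]{Pe}.
\end{enumerate}

\subsection{A criterion for cohomology vanishing}
If $\Gm$ acts on a variety $\Y$, then we say that a function, form or cohomology class $c$ has \emph{weight} $w$ if $t^*c=t^wc$ for all $t\in\Gm$. We indicate weight spaces by a subscript and put
$$h^q(w)=\sum_{i+j=q}\dim H^i(\Y,\Omega_\Y^j)_w\,.$$
Part (i) of the next lemma is the argument of \cite[Lem~2.9]{DI}, and part (ii) is a graded variant of it.

\begin{lemgl}\label{lem.DI}
Let $\Y$ be a smooth Frobenius split variety and let $q\ge0$.
\begin{enumerate}[{\rm(i)}]
\item Let $\mc L$ be a line bundle on $\Y$. If $H^i(\Y,\Omega^j_\Y\ot\mc L^p)=0$ whenever $i+j=q$, then $H^i(\Y,\Omega^j_\Y\ot\mc L)=0$ whenever $i+j=q$.
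\item If $\Gm$ acts on $\Y$, then $h^q(w)\le h^q(pw)$ for all $w\in\mathbb Z$.
\end{enumerate}
\end{lemgl}
\begin{proof}
(i).\ Let $\mc L'$ be the twist of $\mc L$ on $\Y'$, so that $F^*\mc L'=\mc L^p$. The terms of the complex $F_*\Omega_\Y^\bullet\ot\mc L'$ are the sheaves $F_*(\Omega^j_\Y\ot\mc L^p)$, so its $q$-th hypercohomology group is $0$. By (S2) this group is $\bigoplus_{i+j=q}H^i(\Y',\Omega^j_{\Y'}\ot\mc L')$.\\
(ii).\ By \cite{Su} there is a finite cover of $\Y$ by $\Gm$-stable affine open sets. Its \v Cech-de Rham double complex is graded, and so are the two spectral sequences
$$H^i(\Y,\Omega_\Y^j)\Rightarrow H^{i+j}_{\rm dR}(\Y)\text{\quad and\quad}H^i(\Y,\mc H^j(\Omega^\bullet_\Y))\Rightarrow H^{i+j}_{\rm dR}(\Y)\,.$$
The first one gives $\dim H^q_{\rm dR}(\Y)_{pw}\le h^q(pw)$. The second one degenerates by (S2); for this the isomorphism in (S2) need not be equivariant. The inverse Cartier operator gives a $p$-linear bijection $H^i(\Y,\Omega^j_\Y)\to H^i(\Y,\mc H^j(\Omega^\bullet_\Y))$ which commutes with all $t^*$. It therefore maps the weight $w$ space onto the weight $pw$ space. So $\dim H^q_{\rm dR}(\Y)_{pw}=h^q(w)$.
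\end{proof}

\begin{propgl}\label{prop.criterion}
Let $\Y$ be a smooth Frobenius split variety of pure dimension $2m$ with a $\Gm$-action and a nondegenerate $2$-form of weight $l>0$. Let $V$ be an affine space with a linear $\Gm$-action whose coordinate functions have positive weights, and let $\psi:\Y\to V$ be an equivariant projective morphism with $\dim\psi^{-1}(0)\le m$. Let $q>2m$. If the groups $H^i(\Y,\Omega^j_\Y)$ with $i+j=q$ are all finite dimensional, then they are all $0$.
\end{propgl}
\begin{proof}
For arbitrary $i$ and $j$, $H^i(\Y,\Omega^j_\Y)$ is a finitely generated graded $k[V]$-module, so its weights are bounded below. By Lemma~\ref{lem.DI}(ii), applied in every total degree, none of these groups has a negative weight.

The set of $v\in V$ with $\dim\psi^{-1}(v)>m$ is closed and $\Gm$-stable, and it does not contain $0$. So it is empty, and $H^i(\Y,\Omega^j_\Y)=0$ for $i>m$ by \cite[Cor~III.11.2]{H}.

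Now let $i+j=q$ with $i\le m$ and $j\le2m$. Then $j>m$. The $2$-form gives an isomorphism $\Omega_\Y^{2m-j}\to\bigwedge^{2m-j}\mc T_\Y$ which lowers weights by $l(2m-j)$. Its Pfaffian, which is defined in every characteristic, is a volume form of weight $lm$. Contraction with this volume form is an isomorphism $\bigwedge^{2m-j}\mc T_\Y\to\Omega^j_\Y$. The composite $\Omega_\Y^{2m-j}\to\Omega^j_\Y$ raises weights by $l(j-m)>0$. So all weights of $H^i(\Y,\Omega^j_\Y)$ are strictly positive.

We have shown that $h^q(w)=0$ for $w\le0$. For $w>0$ we have $h^q(w)\le h^q(p^rw)$ for all $r\ge0$, and by the finiteness assumption the latter is $0$ for $r\gg0$.
\end{proof}

\section{The main results}\label{s.main}
Up to the end of the proof of Theorem~\ref{thm.splitting} we take $G=\GL_n$, $B$ the group of upper triangular matrices, and $P$ the parabolic with diagonal blocks of sizes $\nu_1,\ldots,\nu_s$. For $Y\in\gl_m$ let $\Delta_m(Y)$ be the product of the upper left $i\times i$ minors of $Y$, $1\le i\le m-1$. It is homogeneous of degree $N_m=m(m-1)/2$, and
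\begin{equation}\label{eq.triangular}
\Delta_m(vYu)=\Delta_m(v)\Delta_m(Y)\Delta_m(u)
\end{equation}
for $v$ lower triangular and $u$ upper triangular.

Up to nonzero scalars, the MVdK-splitting of $G\times^B\fu$ is given by the function $[g,X]\mapsto\Delta_n(gXg^{-1})^{p-1}$, and the KLT-splitting of $G\times^P\fu_P$ by the function $[g,X]\mapsto\Delta_n(I_n+gXg^{-1})^{p-1}$. The first is compatible with $G\times^B\fu_P$, see \cite{MVdK}. The component of the second of degree $(p-1)\dim(G/P)$ in $X$ is again a splitting, see \cite[5.1.14, 5.1.15]{BriKu} and \cite[Sect~1.2]{Ta}. The morphism $G\times^B\fu_P\to G\times^P\fu_P$ is a $P/B$-bundle, so splittings can be pushed forward along it.

We define two linear functionals $E_m$ and $J_m$ on $k[\gl_m]$. The number $E_m(f)$ is the value at $I_m$ of the homogeneous component of $f$ of degree $(p-1)N_m$. To define $J_m$, let $g$ be a generic lower unitriangular matrix and $Z$ a generic strictly upper triangular matrix. Then $J_m(f)$ is the coefficient in $f(gZg^{-1})$ of the product of the $(p-1)$-th powers of the $2N_m$ variable entries of $g$ and $Z$. Clearly $J_m(f)$ also depends only on the component of $f$ of degree $(p-1)N_m$. Put $\gamma_m=J_m(\Delta_m^{p-1})$. The next lemma is an explicit form, for $\GL_m$, of the splitting criterion in \cite{KLT}.

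\begin{lemgl}\label{lem.oneblock}
We have $\gamma_m\ne0$, and for all $a,b\in\gl_m$ the function $f(Y)=\Delta_m(aYb)^{p-1}$ satisfies $J_m(f)=\gamma_mE_m(f)$.
\end{lemgl}
\begin{proof}
The entries of $g$ and $Z$ are coordinates on an open subset of the cotangent bundle of the full flag variety of $\GL_m$. Let $f$ be any homogeneous polynomial of degree $(p-1)N_m$ on $\gl_m$. Its pullback to this bundle defines a $p^{-1}$-linear map $\sigma_f$. The global function $\sigma_f(1)$ has degree $0$ along the fibres, so it is constant. By \eqref{eq.trace} it equals $J_m(f)^{1/p}$, up to a nonzero scalar independent of $f$. The existence of the MVdK-splitting now gives $\gamma_m\ne0$. The group $\GL_m$ acts on the volume form by a character which is trivial on the centre, hence trivial. So $J_m$ is invariant under conjugation.

It suffices to prove the stated identity for $(a,b)$ in a dense set. So assume $ab=vu$ with $v$ lower and $u$ upper triangular, both invertible. For $x=v^{-1}a$ we have $aYb=v(xYx^{-1})u$. By \eqref{eq.triangular} and invariance we get
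$$J_m(f)=\gamma_m\big(\Delta_m(v)\Delta_m(u)\big)^{p-1}=\gamma_m\Delta_m(ab)^{p-1}=\gamma_mE_m(f)\,.\qedhere$$
\end{proof}

\begin{lemgl}\label{lem.lowest}
Let $1\le m\le n$ and $a,b\in\gl_n$, and define $f\in k[\gl_m]$ by $f(Y)=\Delta_n(a\,\diag(I_{n-m},Y)\,b)^{p-1}$. Then $f$ has no terms of degree $<(p-1)N_m$, and $J_m(f)=\gamma_mE_m(f)$.
\end{lemgl}
\begin{proof}
Both assertions are closed conditions on $(a,b)$. So we may assume that each of $a$ and $b$ is a lower triangular matrix times an upper triangular matrix. By \eqref{eq.triangular} we may then assume that $a$ is upper and $b$ is lower triangular. Write $a=\left[\begin{smallmatrix}a_1&a_2\\0&a_3\end{smallmatrix}\right]$ and $b=\left[\begin{smallmatrix}b_1&0\\b_2&b_3\end{smallmatrix}\right]$ with $a_3,b_3\in\gl_m$. Then
$$a\,\diag(I_{n-m},Y)\,b=\begin{bmatrix}a_1b_1+a_2Yb_2&a_2Yb_3\\a_3Yb_2&a_3Yb_3\end{bmatrix}.$$
Consider the upper left minor of size $n-m+r$, where $1\le r\le m-1$. Its last $r$ rows are linear in $Y$, so it has no terms of degree $<r$. Its component of degree $r$ is obtained by putting $Y=0$ in the first $n-m$ rows. This component is therefore $\det(a_1b_1)$ times the upper left $r\times r$ minor of $a_3Yb_3$. Taking the constant terms of the minors of size $\le n-m$, we find that
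$$f(Y)=c\,\Delta_m(a_3Yb_3)^{p-1}+\big(\text{terms of degree}>(p-1)N_m\big)$$
for some $c\in k$. Now apply Lemma~\ref{lem.oneblock}.
\end{proof}

\begin{thmgl}\label{thm.splitting}
Thomsen's conjecture holds. That is, for $G=\GL_n$, restricting the MVdK-splitting to $G\times^B\fu_P$ and pushing it forward to $G\times^P\fu_P$ gives the top degree component of the KLT-splitting.
\end{thmgl}
\begin{proof}
For $x\in U_P^-$, $X\in\fu_P$ and $Y_j\in\gl_{\nu_j}$ put $Y=\diag(Y_1,\ldots,Y_s)$ and
$$\Phi(x,X,Y_1,\ldots,Y_s)=\Delta_n\big(x(X+Y)x^{-1}\big)^{p-1}.$$
Let $J^{(j)}$ and $E^{(j)}$ denote $J_{\nu_j}$ and $E_{\nu_j}$ applied to the variable $Y_j$.

First we compute the pushforward. Let $g$ run through the block diagonal lower unitriangular matrices and $Z$ through the block diagonal strictly upper triangular matrices. Then
$$(x,X,g,Z)\mapsto[xg,\,g^{-1}Xg+Z]$$
is an open embedding of an affine space in $G\times^B\fu$. In these coordinates the MVdK-splitting is given, up to a nonzero scalar, by $\Phi$ evaluated at $Y=gZg^{-1}$. The subvariety $G\times^B\fu_P$ is given by $Z=0$, and its morphism to $G\times^P\fu_P$ is $(x,X,g)\mapsto[x,X]$. So the pushforward acts on a function $h(x,X)$ by applying the MVdK-splitting and then putting $Z=0$ and $g=I_n$. By \eqref{eq.trace}, on the open subset $U_P^-\times\fu_P$ of $G\times^P\fu_P$ it is given by a nonzero multiple of the function $J^{(1)}\cdots J^{(s)}\Phi$.

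Now fix $j$, fix all variables except $Y_j$, and assume that $Y_i$ is invertible for $i\ne j$. Grouping the blocks before and after the $j$-th one we have
$$X+Y=\begin{bmatrix}A_1&A_2&A_3\\0&Y_j&A_4\\0&0&A_5\end{bmatrix}
=\begin{bmatrix}I&0&0\\0&I&A_4A_5^{-1}\\0&0&I\end{bmatrix}
\begin{bmatrix}I&0&0\\0&Y_j&0\\0&0&I\end{bmatrix}
\begin{bmatrix}A_1&A_2&A_3\\0&I&0\\0&0&A_5\end{bmatrix}.$$
The middle factor is conjugate to $\diag(I_{n-\nu_j},Y_j)$ by a permutation matrix. So Lemma~\ref{lem.lowest} applies to $\Phi$ as a function of $Y_j$. By density we conclude, for all values of the other variables, that $\Phi$ has no terms of degree $<(p-1)N_{\nu_j}$ in $Y_j$, and that $J^{(j)}\Phi=\gamma_{\nu_j}E^{(j)}\Phi$. Operators acting on different variables commute, so
$$J^{(1)}\cdots J^{(s)}\Phi=\gamma_{\nu_1}\cdots\gamma_{\nu_s}\,E^{(1)}\cdots E^{(s)}\Phi\,.$$

By the lower bounds on the degrees in the $Y_j$, the function $E^{(1)}\cdots E^{(s)}\Phi$ is the whole component of $\Phi$ of total degree $(p-1)\sum_jN_{\nu_j}$ in $Y$, evaluated at $Y=I_n$, and $\Phi$ has no terms of smaller degree in $Y$. Furthermore, $\Phi$ is homogeneous of degree $(p-1)N_n$ in $(X,Y)$, and $N_n-\sum_jN_{\nu_j}=\dim(G/P)$. So $E^{(1)}\cdots E^{(s)}\Phi$ is the component of $\Delta_n(I_n+xXx^{-1})^{p-1}$ of degree $(p-1)\dim(G/P)$ in $X$, and, as in \cite[Thm~1]{Ta}, there are no components of higher degree. The two splittings in the statement are thus proportional on a dense open set. Both send $1$ to $1$, so they are equal.
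\end{proof}

From now on $G$ is again arbitrary, subject to the conventions of Section~\ref{s.notation}. Let $\Sigma\subseteq\g$ be the union of the supports of the coherent sheaves $R^i\varphi_*\Omega_\X^j$ with $i+j>d$. It is a closed subset of $\varphi(\X)$ which is stable under $G$ and under dilations. The slices in the next lemma are the usual good transverse slices, compare \cite{Pr}. For their contracting action and their symplectic geometry in characteristic $0$, see \cite{GG}.

\begin{lemgl}\label{lem.slice}
Let $e\in\varphi(\X)$. There is an affine subspace $S=e+\fv$ of $\g$ with the following properties, where $\Y=\varphi^{-1}(S)$ and $\psi:\Y\to S$ is the restriction of $\varphi$.
\begin{enumerate}[{\rm(i)}]
\item The point $e$ is isolated in $S\cap G\cdot e$, and there is a $\Gm$-action on $S$ which contracts $S$ to $e$ and stabilises $S\cap\Sigma$.
\item With $e$ as the origin of $S$, the variety $\Y$ and the morphism $\psi$ are as in the first two sentences of Proposition~\ref{prop.criterion}, with $2m=d-\dim(G\cdot e)$.
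\item $S\cap\Sigma$ is the union of the supports of the $R^i\psi_*\Omega^j_\Y$ with $i+j>2m$.
\end{enumerate}
\end{lemgl}
\begin{proof}
(i).\ Choose $\tau$ as in (N2), choose a graded complement $\fc$ of $\g_e$ in $\g$, and put $\fv=\fc^\perp$. Then $\fv$ is graded. Since $\fc$ contains $\g(i)$ for all $i<0$, we have $\fv\subseteq\bigoplus_{i\le0}\g(i)$. Define actions of $\Gm$ on $\g$ and on $\X$ by
$$\rho(t)y=t^2\Ad(\tau(t))^{-1}y\text{\quad and\quad}\rho(t)[g,X]=[\tau(t)^{-1}g,t^2X]\,.$$
Then $\varphi$ is equivariant, $\Sigma$ is stable, $e$ is fixed, and $\omega$ has weight $2$. On $\fv\cap\g(i)$ the element $t$ acts as $t^{2-i}$, so the coordinate functions of $S$ have weights $\ge2$.

For $y\in S$ consider the alternating form $\beta_y(a,b)=\la[a,y],b\ra$ on $\fc$. The form $\beta_e$ is nondegenerate, because the same formula defines a form on $\g$ with radical $\g_e$. The set of $y\in S$ for which $\beta_y$ is degenerate is closed, and it is $\rho$-stable since $\fc$ is graded. It does not contain $e$, so it is empty. Equivalently,
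\begin{equation}\label{eq.transverse}
\fc\oplus\fv\to\g\,,\quad(a,v)\mapsto[a,y]+v\text{\quad is bijective for all\ }y\in S\,.
\end{equation}
By (N1) we have $T_e(G\cdot e)=[\fc,e]$. So $\dim\fc=\dim(G\cdot e)$ and $T_e(G\cdot e)\cap\fv=0$, and (i) follows.\\
(ii).\ For $a\in\g$ let $a_\X$ be the vector field on $\X$ defined by $a$, and put $h_a=\la\varphi(-),a\ra$. Since $\varphi$ is the moment map, $dh_a=\pm\omega(a_\X,-)$. The scheme $\varphi^{-1}(S)$ is defined by the equations $h_a=\la e,a\ra$, $a\in\fc$. At a point $x$ of it we have $dh_b(a_\X)=\beta_{\varphi(x)}(a,b)$ for $a,b\in\fc$. So the $dh_b$, with $b$ in a basis of $\fc$, are independent at $x$, and $\Y$ is smooth of pure dimension $d-\dim\fc$. The same formula shows that $\omega$ is nondegenerate on $\{a_\X(x)\,|\,a\in\fc\}$. Then it is also nondegenerate on the orthogonal complement of this space, which is $T_x\Y$. The bound $\dim\psi^{-1}(e)\le m$ is \eqref{eq.semismall}.

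It remains to split $\Y$. Choose a smooth irreducible locally closed subvariety $C$ of $G$ through $1$ with $T_1C=\fc$. By \eqref{eq.transverse}, the action morphism $\mu:C\times S\to\g$ is \'etale on an open set $W$ containing $\{1\}\times S$. Since $\varphi$ is $G$-equivariant, the action morphism $C\times\Y\to\X$ identifies $C\times\Y$ with $(C\times S)\times_\g\X$. So the inverse image $\widetilde W$ of $W$ in $C\times\Y$ is \'etale over $\X$, and it contains $\{1\}\times\Y$. By (S1), $\widetilde W$ has a splitting $\sigma$. If ${\rm pr}:\widetilde W\to\Y$ is the projection, then $f\mapsto\sigma({\rm pr}^*f)|_{\{1\}\times\Y}$ is a splitting of $\Y$.\\
(iii).\ The pullback of $\Omega^j_\X$ to $\widetilde W$ is $\Omega^j_{\widetilde W}$. So flat base change and the projection formula give, over $W$,
\begin{equation}\label{eq.Kuenneth}
\mu^*R^i\varphi_*\Omega^j_\X\simeq\bigoplus_{r=0}^{d-2m}\Omega^r_C\boxtimes R^i\psi_*\Omega_\Y^{j-r}\,.
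\end{equation}
If $i+j>d$, then $i+(j-r)>2m$ in every summand. Conversely, if $i+j'>2m$, then $R^i\psi_*\Omega^{j'}_\Y$ occurs for $r=d-2m$ and $j=j'+r$, and then $i+j>d$. Now take stalks at the points of $\{1\}\times S$.
\end{proof}

\begin{thmgl}\label{thm.cohomology}
Let $G$ be a connected reductive group for which $p$ is good, let $P$ be a parabolic subgroup, and put $\X=T^\vee(G/P)$ and $d=\dim\X$. For every dominant character $\lambda$ of $P$ and all $0\le j\le d$ we have
$$H^i(\X,\Omega^j_\X\ot\mc L(\lambda))=0\text{\quad for all\ }i>\min(j,d-j)\,.$$
For $\lambda=0$ and $i=\min(j,d-j)$ this group is nonzero.
\end{thmgl}
\begin{proof}
As in the proof of Proposition~\ref{prop.criterion}, we have $\Omega^j_\X\simeq\Omega^{d-j}_\X$. So it suffices to prove the vanishing for $i+j>d$.

First assume $\lambda=0$. Since $\g$ is affine, we have to show that $\Sigma$ is empty. Suppose it is not, and choose $e\in\Sigma$ with $\dim(G\cdot e)$ maximal. By (N1), $G\cdot e$ is open in $\Sigma$. Take $S$, $\Y$ and $m$ as in Lemma~\ref{lem.slice}. By part (i) of that lemma, $e$ is isolated in $S\cap\Sigma$, and this set is contracted to $e$ by $\Gm$. So $S\cap\Sigma=\{e\}$. By part (iii), the groups $H^i(\Y,\Omega^j_\Y)$ with $i+j>2m$ are then all finite dimensional, and they are not all $0$. By part (ii) this contradicts Proposition~\ref{prop.criterion}.

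For general $\lambda$ we pass to a Levi subgroup, as is done for $j=0$ in \cite[Prop~1]{Ta}. Let $Q\supseteq P$ be the parabolic for which $\lambda$ defines an ample line bundle on $G/Q$, and let $L\supseteq T$ be its Levi subgroup. Then $p$ is good for $L$. Put $\X_L=T^\vee(L/L\cap P)$ and consider the proper morphism
$$\pi:\X\to G/Q\times\g\,,\qquad[g,X]\mapsto(gQ,\Ad(g)X)\,.$$
The big cell gives an affine open subset $U_Q^-\times\g$ of the target. We have $\fu_P=\fu_{L\cap P}\oplus\fu_Q$, where $\fu_Q$ is an $L$-module. So the inverse image of this open set is
$$U_Q^-\times\big(L\times^{L\cap P}(\fu_{L\cap P}\oplus\fu_Q)\big)\simeq A\times\X_L\,,$$
where $A=U_Q^-\times\fu_Q$ is an affine space of dimension $d-\dim\X_L$. We have
$$H^i(A\times\X_L,\Omega^j)=\bigoplus_{r=0}^{\dim A}H^0(A,\Omega_A^r)\ot H^i(\X_L,\Omega^{j-r}_{\X_L})\,,$$
and this is $0$ for $i+j>d$ by the case $\lambda=0$ for $L$. By $G$-equivariance it follows that $R^i\pi_*\Omega^j_\X=0$ for $i+j>d$.

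The variety $G/Q\times\g$ is projective over the affine variety $\g$, and $\mc L(\lambda)=\pi^*\mc A$ with $\mc A$ ample. By Serre vanishing and the Leray spectral sequence we have, for $r\gg0$,
$$H^i(\X,\Omega^j_\X\ot\mc L(p^r\lambda))=H^0(G/Q\times\g,R^i\pi_*\Omega^j_\X\ot\mc A^{p^r})\,.$$
This is $0$ for $i+j>d$. By (S1) and $r$ applications of Lemma~\ref{lem.DI}(i), the same then holds for $\lambda$.

Finally, pulling back forms along $\X\to G/P$ and along the zero section shows that
\begin{equation}\label{eq.summand}
H^i(G/P,\Omega^j_{G/P}\ot\mc L(\lambda))\text{\ is a direct summand of\ }H^i(\X,\Omega^j_\X\ot\mc L(\lambda))\,.
\end{equation}
In any characteristic the classes of the Schubert varieties of codimension $j$ form a basis of $H^j(G/P,\Omega^j_{G/P})$, see \cite[Prop~7.1]{To}. So $H^j(\X,\Omega^{d-j}_\X)\simeq H^j(\X,\Omega^j_\X)\ne0$ for $0\le j\le d/2$.
\end{proof}

\begin{cornn}
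Under the assumptions of Theorem~\ref{thm.cohomology} the following hold.
\begin{enumerate}[{\rm(i)}]
\item $H^i(G/P,S(\g/\p)\ot k_{-\lambda})=0$ for all $i>0$.
\item $H^i(\X,\bigwedge^j\mc T_\X\ot\mc L(\lambda))=0$ for all $i>j$. In particular $H^2(\X,\mc T_\X)=0$.
\item $H^i(G/P,\Omega^j_{G/P}\ot\mc L(\lambda))=0$ for all $i>j$.
\end{enumerate}
\end{cornn}
\begin{proof}
Since $\X\to G/P$ is affine, (i) is the case $j=0$ of the theorem. For (ii) use $\mc T_\X\simeq\Omega^1_\X$, and for (iii) use \eqref{eq.summand}.
\end{proof}

\begin{rems}
1.\ In characteristic $0$, part (iii) of the corollary is due to Broer \cite{Br}.\\
2.\ Since $\mc L(\lambda)$ is $G$-linearised, \eqref{eq.Kuenneth} remains valid when the forms on $\X$ and $\Y$ are twisted by $\mc L(\lambda)$. So the vanishing in Theorem~\ref{thm.cohomology} also holds for all the varieties $\Y$ from Lemma~\ref{lem.slice}, with $d$ replaced by $\dim\Y$.\\
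3.\ Let $G=\GL_n$. The MVdK-splitting descends to the nilpotent cone, and it induces a splitting of every nilpotent orbit closure, see \cite{MVdK}. By Theorem~\ref{thm.splitting} this is the splitting for which \cite[Thm~1]{Ta} gives an explicit formula. In particular, the splittings of the various orbit closures obtained in \cite{Ta} are all restrictions of a single one.\\
4.\ In the proof of Theorem~\ref{thm.cohomology} the assumption on $p$ is needed for the splitting (S1) and for the slices, which rely on the bilinear form and on (N1) and (N2). We have neither a proof nor a counterexample for the full statement (*) when $p$ is bad.
\end{rems}

\end{document}
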